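\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Si}{\operatorname{Si}}

\begin{document}
\title{\Large\bf The Izuchi--Nakazi--Seto problem for ideals generated by
inner functions over the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we solve a problem of Izuchi, Nakazi and Seto. For nonconstant
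inner functions $q_1,q_2$ of one variable, we prove that the bounded functions
in the submodule $q_1(z_1)H^2(\D^2)+q_2(z_2)H^2(\D^2)$ form the ideal
$q_1(z_1)H^\infty(\D^2)+q_2(z_2)H^\infty(\D^2)$ exactly when $q_1$ or $q_2$ is
a finite product of interpolating Blaschke products. Moreover, we obtain the
corresponding criterion on every polydisk, and show that when it fails, the
bounded functions in the submodule do not even form the norm closure of a
countably generated ideal. Finally, we determine the inner functions for which
Sarason's interpolation problem can be solved boundedly and holomorphically in
a parameter.
\end{abstract}

\bigskip
\noindent{\bf Key Words:} Hardy module over the polydisk, doubly commuting
quotient modules, ideals of bounded holomorphic functions, Carleson--Newman
Blaschke products

\section{Introduction}

Let $\D$ be the open unit disk, let $\T$ be its boundary, and let $m$ denote
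normalized Haar measure on $\T$ or on $\T^n$. The Hardy space $H^2(\D^n)$ is a
Hilbert module over the algebra $H^\infty(\D^n)$ of bounded holomorphic
functions. Functions in these spaces will be identified with their boundary
values on $\T^n$. For a submodule $\M\subseteq H^2(\D^n)$, the action of
$f\in H^\infty(\D^n)$ on the quotient module $\M^\perp$ is
$$
S_fg=P_{\M^\perp}(fg),\qquad g\in\M^\perp,
$$
and the kernel of the homomorphism $f\mapsto S_f$ is the ideal
$\M\cap H^\infty(\D^n)$.

When $n=1$ and $\M=qH^2(\D)$ with $q$ inner, this ideal is $qH^\infty(\D)$, and
Sarason \cite{Sarason} identified $H^\infty(\D)/qH^\infty(\D)$ with the
commutant of the Jordan block $S_z$ on $K_q=H^2(\D)\ominus qH^2(\D)$. When
$n=2$, Izuchi, Nakazi and Seto \cite{INS} proved that
$S_{z_1}^*S_{z_2}=S_{z_2}S_{z_1}^*$ if and only if
$$
\M=q_1(z_1)H^2(\D^2)+q_2(z_2)H^2(\D^2),
$$
where each $q_j$ is zero or inner. Sarkar \cite{Sarkar} extended this
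description to the polydisk. For a tuple $q=(q_1,\cdots,q_n)$ of one-variable
functions, each zero or inner, write
$$
\M_q=\sum_{j=1}^nq_j(z_j)H^2(\D^n),\quad
\I_q=\sum_{j=1}^nq_j(z_j)H^\infty(\D^n),\quad
\J_q=\M_q\cap H^\infty(\D^n).
$$
Clearly $\I_q\subseteq\J_q$. The following question was raised in \cite{INS},
and it appears as Problem 2 in Yang's survey \cite{Yang}.

\begin{Problem}\label{pro}
For inner functions $q_1$ and $q_2$, is it true that
$$
\big(q_1(z_1)H^2(\D^2)+q_2(z_2)H^2(\D^2)\big)\cap H^\infty(\D^2)
=q_1(z_1)H^\infty(\D^2)+q_2(z_2)H^\infty(\D^2)\,?
$$
\end{Problem}

Nakazi and Seto \cite{NS} gave a positive answer when $q_1$ or $q_2$ is a
finite Blaschke product; see also \cite[Theorem 4.4]{Yang}. The equality is
trivial when one of the functions is constant. The general answer depends on
the following classical notion.

\begin{defn}
A nonconstant inner function is a \emph{Carleson--Newman Blaschke product} if,
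up to a unimodular constant, it is a finite product of interpolating Blaschke
products.
\end{defn}

\begin{thm}\label{thmA}
For nonconstant inner functions $q_1$ and $q_2$, the equality in Problem
\ref{pro} holds if and only if $q_1$ or $q_2$ is a Carleson--Newman Blaschke
product.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] Nonconstant finite Blaschke products are Carleson--Newman, so
Theorem \ref{thmA} contains the result of \cite{NS}. We know of no earlier
example in which the equality fails.
\item[(2)] The equality fails whenever each of $q_1,q_2$ has a nonconstant
singular factor or zeros of unbounded multiplicity.
\item[(3)] Sufficiency rests on P.~Beurling's linear interpolation operator.
For necessity, we test on functions of $\bar z_1z_2$, which brings in the
unboundedness of the Riesz projection on $L^\infty(\T)$. This is a familiar
device on the torus; compare the work of Cotlar and Sadosky \cite{CS} and
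Ferguson and Sadosky \cite{FS} on Hankel operators. Here it is combined with
automorphisms of the disk which make $q_1$ and $q_2$ small on large disks.
\end{itemize}
\end{rem}

We next consider the polydisk. One may also ask whether the equality can be
restored by adding generators to $\I_q$, or by taking a norm closure. Neither
helps.

\begin{thm}\label{thmB}
Let $n\geq2$ and let $q_1,\cdots,q_n$ be nonconstant inner functions. If at
most one of them fails to be a Carleson--Newman Blaschke product, then
$\J_q=\I_q$. Otherwise $\I_q$ is not norm closed, and $\J_q$ is not the norm
closure of any countably generated ideal of $H^\infty(\D^n)$.
\end{thm}

Thus the annihilator of a tensor product of Jordan blocks either has the $n$
obvious generators, or is not countably generated. For the atomic inner
function we also exhibit an explicit element of $\J_q\setminus\I_q$, given by
the sine integral.

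Our last result concerns one inner function $q$. A coset in
$H^\infty(\D)/qH^\infty(\D)$ is the datum of an interpolation problem in the
sense of Sarason, and its representatives are the solutions. Casazza, Pengra
and Sundberg \cite{CPS} showed that the Carleson--Newman condition governs the
complementation of ideals in the disk algebra, that is, the possibility of
choosing solutions linearly. We prove that it is already forced by the
possibility of choosing them holomorphically.

\begin{thm}\label{thmC}
Let $q$ be a nonconstant inner function. Every bounded holomorphic map
$\D\to H^\infty(\D)/qH^\infty(\D)$ lifts to a bounded holomorphic map
$\D\to H^\infty(\D)$ if and only if $q$ is a Carleson--Newman Blaschke product.
\end{thm}

The sections are arranged in the following way. In Section 2, we treat division
by a Carleson--Newman Blaschke product in one of the variables. In Section 3,
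we construct functionals which are small on a prescribed countably generated
ideal, and prove Theorems \ref{thmA} and \ref{thmB}. In Section 4, we give the
explicit example. In Section 5, we deduce Theorem \ref{thmC}. The Appendix
contains the proof of a one-variable lemma.

\section{Division by Carleson--Newman Blaschke products}

The aim of this section is the positive part of Theorem \ref{thmB}. From now
on, a function $q_j$ occurring in a product on $\D^n$ is understood as
$q_j(z_j)$. We put $K_0=H^2(\D)$.

\begin{lem}\label{basic}
Let each $q_j$ be zero or inner.
\begin{itemize}
\item[(1)] $\M_q$ is closed, and
$\M_q^\perp=K_{q_1}\otimes\cdots\otimes K_{q_n}$.
\item[(2)] Every $f\in\M_q$ can be written as $f=\sum_jq_ju_j$ with
$u_j\in H^2(\D^n)$ and $\|u_j\|_2\leq\|f\|_2$.
\item[(3)] The pointwise limit on $\D^n$ of a bounded sequence in $\J_q$
belongs to $\J_q$.
\end{itemize}
\end{lem}

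\begin{proof}
The orthogonal projections $P_j$ onto $q_jH^2(\D^n)$ act on different tensor
factors of $H^2(\D^n)$, so they commute. Hence
$$
I-\prod_{j=1}^n(I-P_j)=\sum_{j=1}^nP_j\prod_{i<j}(I-P_i)
$$
is a sum of mutually orthogonal projections, and its range is $\M_q$. This
gives (1) and (2). A bounded, pointwise convergent sequence in $H^\infty(\D^n)$
converges weakly in $H^2(\D^n)$, which gives (3).
\end{proof}

We use P.~Beurling's theorem \cite[Theorem VII.2.1]{Garnett}: if
$\{\lambda_k\}$ is an interpolating sequence, then there are
$\beta_k\in H^\infty(\D)$ such that
\begin{equation}\label{beurling}
\beta_k(\lambda_l)=\delta_{kl},\qquad
\sup_{z\in\D}\sum_k|\beta_k(z)|<\infty .
\end{equation}
The next lemma is a standard consequence; compare \cite{CPS}.

\begin{lem}\label{divop}
For a Carleson--Newman Blaschke product $b$, there is a bounded linear operator
$D$ on $H^\infty(\D)$ with the following properties.
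\begin{itemize}
\item[(1)] $D(bh)=h$ for all $h\in H^\infty(\D)$.
\item[(2)] If $\{h_i\}$ is bounded and $h_i\to h$ pointwise, then $Dh_i\to Dh$
pointwise.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $b$ is interpolating, with zeros $\{\lambda_k\}$, and set
$$
D_bh=\frac1b\Big(h-\sum_kh(\lambda_k)\beta_k\Big).
$$
By \eqref{beurling}, this is a bounded operator on $H^\infty(\D)$ satisfying
(1). In the situation of (2), dominated convergence gives $D_bh_i\to D_bh$ off
the zeros of $b$, and Vitali's theorem gives convergence on $\D$. If
$b=b_1\cdots b_r$ with interpolating factors, take $D=D_{b_r}\cdots D_{b_1}$.
\end{proof}

\begin{lem}\label{step}
Let $q_1$ be an inner function admitting an operator $D$ as in Lemma
\ref{divop}, and let each of $q_2,\cdots,q_n$ be zero or inner. For every
$f\in\J_q$ there is $h\in H^\infty(\D^n)$ such that
$$
\|h\|_\infty\leq\|D\|\,\|f\|_\infty,\qquad f-q_1h\in\J_{(0,q_2,\cdots,q_n)}.
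$$
\end{lem}

\begin{proof}
Write $z=(z_1,w)$ and $f=\sum_\alpha f_\alpha(z_1)w^\alpha$. By Cauchy's
estimates, $\|f_\alpha\|_\infty\leq\|f\|_\infty$. Thus the series converges in
the norm of $H^\infty(\D)$, locally uniformly in $w\in\D^{n-1}$. The function
$$
h(z_1,w)=\big(Df(\cdot,w)\big)(z_1)=\sum_\alpha(Df_\alpha)(z_1)w^\alpha
$$
is therefore holomorphic, and it satisfies the asserted bound.

Fix $x=\sum_\alpha x_\alpha w^\alpha\in K_{q_2}\otimes\cdots\otimes K_{q_n}$.
For $0<r\leq1$ and $\lambda\in\D$, put
$$
F_r(\lambda)=\langle f(\lambda,r\,\cdot),x\rangle,\qquad
H_r(\lambda)=\langle h(\lambda,r\,\cdot),x\rangle .
$$
These functions are uniformly bounded, and $F_r\to F_1$, $H_r\to H_1$ pointwise
as $r\to1$. For $r<1$, the series
$F_r=\sum_\alpha r^{|\alpha|}\bar x_\alpha f_\alpha$ converges in norm, so
$DF_r=H_r$. By Lemma \ref{divop}(2), $DF_1=H_1$.

For $k\in K_{q_1}$ we have
$\langle F_1,k\rangle=\langle f,k\otimes x\rangle=0$. Hence $F_1$ belongs to
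$q_1H^2(\D)\cap H^\infty(\D)=q_1H^\infty(\D)$, and Lemma \ref{divop}(1) gives
$F_1=q_1H_1$. This means that
$\langle(f-q_1h)(\lambda,\cdot),x\rangle=0$ for all $\lambda$ and $x$.
Consequently $f-q_1h$ is orthogonal to
$H^2(\D)\otimes K_{q_2}\otimes\cdots\otimes K_{q_n}$, and Lemma \ref{basic}(1)
finishes the proof.
\end{proof}

\begin{prop}\label{suff}
If $q_1,\cdots,q_{n-1}$ are Carleson--Newman Blaschke products and $q_n$ is
inner, then $\J_q=\I_q$.
\end{prop}

\begin{proof}
Let $f\in\J_q$. Applying Lemma \ref{step} successively in the variables
$z_1,\cdots,z_{n-1}$, we obtain $h_j\in H^\infty(\D^n)$ with
$$
f-\sum_{j=1}^{n-1}q_jh_j\in q_nH^2(\D^n)\cap H^\infty(\D^n).
$$
Since $|q_n|=1$ almost everywhere, the last space is $q_nH^\infty(\D^n)$.
\end{proof}

\section{Bounded functions in the submodules $\M_q$}

In this section we prove the converse of Proposition \ref{suff}, in the strong
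form stated in Theorem \ref{thmB}. For $a\in\D$, let
$$
\varphi_a(z)=\frac{a+z}{1+\bar az}.
$$
The following fact is known; see \cite{MS,DS} for characterizations of this
kind. Its proof is recalled in the Appendix.

\begin{lem}\label{small}
If a nonconstant inner function $\theta$ is not a Carleson--Newman Blaschke
product, then there is a sequence $\{a_k\}\subseteq\D$, converging to a point
of $\T$, such that $\theta\circ\varphi_{a_k}\to0$ locally uniformly on $\D$.
\end{lem}

For $N\geq1$ and $t\in\T$, set
$$
L_N(t)=\sum_{k=1}^N\Big(1-\frac k{N+1}\Big)t^k,\qquad
s_N(t)=\sum_{k=1}^N\frac{t^k-\bar t^{\,k}}k,\qquad
\ell_N=\sum_{k=2}^{N+1}\frac1k.
$$
Then $\mathcal F_N=1+L_N+\overline{L_N}$ is the Fej\'er kernel, so
$\mathcal F_N\geq0$ and $\int_\T\mathcal F_N\,dm=1$. Also
\begin{equation}\label{pairing}
\int_\T s_N(\bar t)L_N(t)\,dm(t)
=\sum_{k=1}^N\frac1k\Big(1-\frac k{N+1}\Big)=\ell_N.
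\end{equation}
The partial sums of $\sum_kk^{-1}\sin k\vartheta$ are uniformly bounded, and
$\|t+\cdots+t^l\|_1=O(\log(l+1))$; see \cite[Chapter II]{Zygmund}. Since
$L_N=\frac1{N+1}\sum_{l=1}^N(t+\cdots+t^l)$, there is an absolute constant
$A\geq1$ such that
\begin{equation}\label{A}
\|s_N\|_\infty\leq A,\qquad\|L_N\|_1\leq A\ell_N,\qquad N\geq1.
\end{equation}

Now fix nonconstant inner functions $q_1,\cdots,q_n$. To remove the variables
$z_3,\cdots,z_n$, we use the bounded function
$$
y(z)=\prod_{j=3}^n\frac{1-\overline{q_j(0)}q_j(z_j)}{1-|q_j(0)|^2},
\qquad Y=\|y\|_2,
$$
with $y=1$ if $n=2$. Its $j$th factor belongs to $K_{q_j}$, and
$\int y\,dm=1$. In particular $Y\geq1$.

Given $a,b\in\D$, write
$$
\Phi(z)=(\varphi_a(z_1),\varphi_b(z_2),z_3,\cdots,z_n),\qquad
p_1=q_1\circ\varphi_a,\qquad p_2=q_2\circ\varphi_b,
$$
and $p=(p_1,p_2,q_3,\cdots,q_n)$. Composition with $\Phi$ is an invertible
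operator on $H^2(\D^n)$ and an isometric automorphism of $H^\infty(\D^n)$. It
maps $\J_q$ onto $\J_p$ and $\I_q$ onto $\I_p$. For $N\geq1$ and $\tau\in\T$,
define
\begin{equation}\label{Lambda}
\Lambda_{a,b,N,\tau}(f)=\frac1{\ell_N}\int_{\T^n}(f\circ\Phi)\,
\overline{p_1p_2y}\;L_N(\tau z_1\bar z_2)\,dm .
\end{equation}
This is a continuous linear functional on $H^2(\D^n)$. Integrating first in
$z_2$ and using \eqref{A}, we get, for $f\in H^\infty(\D^n)$ and
$\chi\in H^\infty(\D)$,
\begin{equation}\label{norm}
|\Lambda_{a,b,N,\tau}(\chi(z_1)f)|
\leq AY\|f\|_\infty\int_\T|\chi\circ\varphi_a|\,dm .
\end{equation}
In particular, all these functionals have norm at most $AY$ on
$H^\infty(\D^n)$.

The next lemma shows that, for most $\tau$, they are small on a given principal
ideal contained in $\J_q$.

\begin{lem}\label{upper}
Fix $a,b,N$, and write $\Lambda_\tau=\Lambda_{a,b,N,\tau}$.
\begin{itemize}
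\item[(1)] If $h_1,\cdots,h_n\in H^\infty(\D^n)$, then for every $\tau\in\T$,
$$
\Big|\Lambda_\tau\Big(\sum_jq_jh_j\Big)\Big|
\leq\frac{2Y}{\ell_N}\|h_2\|_\infty.
$$
\item[(2)] For every $f\in\J_q$ there is a continuous function $\omega_f\geq0$
on $\T$ such that $\int_\T\omega_f\,dm\leq2Y\|f\|_\infty$ and
$$
|\Lambda_\tau(hf)|\leq\frac{\omega_f(\tau)}{\ell_N}\|h\|_\infty,
\qquad h\in H^\infty(\D^n),\quad\tau\in\T.
$$
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $g\circ\Phi=p_1u_1+p_2u_2+\sum_{j\geq3}q_ju_j$ with
$u_j\in H^2(\D^n)$, and substitute this in \eqref{Lambda}. The first term
contributes zero, by integration in $z_1$, because $L_N(\tau z_1\bar z_2)$
contains only positive powers of $z_1$. A term with $j\geq3$ contributes zero,
by integration in $z_j$, because the $j$th factor of $y$ lies in $K_{q_j}$.
Moreover, $\overline{L_N(\tau z_1\bar z_2)}$ contains only positive powers of
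$z_2$, so
$$
\int_{\T^n}u_2\,\overline{p_1y}\;\overline{L_N(\tau z_1\bar z_2)}\,dm=0.
$$
We may therefore replace $L_N$ by $L_N+\overline{L_N}$ in the remaining term,
and we obtain
\begin{equation}\label{fejer}
\Lambda_\tau(g)=\frac1{\ell_N}\int_{\T^n}u_2\,\overline{p_1y}\,
\big(\mathcal F_N(\tau z_1\bar z_2)-1\big)\,dm .
\end{equation}
Taking $u_j=h_j\circ\Phi$ proves (1).

For (2), apply Lemma \ref{basic}(2) to $f\circ\Phi\in\M_p$, and let $v$ be the
coefficient of $p_2$. Then $\|v\|_2\leq\|f\circ\Phi\|_2\leq\|f\|_\infty$. Put
$$
\omega_f(\tau)=\int_{\T^n}|v|\,|y|\,
\big(\mathcal F_N(\tau z_1\bar z_2)+1\big)\,dm .
$$
Formula \eqref{fejer} applies to $g=hf$ with $u_2=(h\circ\Phi)v$, and gives the
stated inequality. Finally, by Fubini's theorem,
$$
\int_\T\omega_f\,dm=2\int_{\T^n}|v|\,|y|\,dm\leq2Y\|f\|_\infty .\qedhere
$$
\end{proof}

On the other hand, when $p_1$ and $p_2$ are small near the origin, the same
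functionals are not small on the unit ball of $\I_q$. We denote the Taylor
coefficients of $p_i$ by $\widehat p_i(l)$.

\begin{lem}\label{lower}
Suppose that
\begin{equation}\label{coeff}
|\widehat p_i(l)|\leq\frac1{4NAY},\qquad i=1,2,\quad0\leq l<N.
\end{equation}
Then for every $\tau\in\T$ there is $g\in\I_q$ with $\|g\|_\infty\leq A+1$ and
$|\Lambda_{a,b,N,\tau}(g)|\geq\frac12$.
\end{lem}

\begin{proof}
Let $B$ be the backward shift, so that
$$
(B^kp_i)(z)=z^{-k}\Big(p_i(z)-\sum_{l<k}\widehat p_i(l)z^l\Big)
\in H^\infty(\D).
$$
Define
$$
G=p_2(z_2)\sum_{k=1}^N\frac{\bar\tau^kz_2^k}k(B^kp_1)(z_1)
-p_1(z_1)\sum_{k=1}^N\frac{\tau^kz_1^k}k(B^kp_2)(z_2).
$$
Then $G\in\I_p$, and hence $g=G\circ\Phi^{-1}\in\I_q$. By \eqref{coeff}, we
have $|B^kp_i-\bar z^kp_i|\leq k/(4NAY)$ on $\T$ for $k\leq N$. Summing over
$k$, we find that on $\T^n$,
$$
G=p_1p_2\,s_N(\bar\tau\bar z_1z_2)+E,\qquad\|E\|_\infty\leq\frac1{2AY}.
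$$
Thus $\|g\|_\infty\leq A+1$. By \eqref{pairing} and $\int\bar y\,dm=1$, the
first term contributes exactly $1$ to \eqref{Lambda}. By \eqref{A}, the
contribution of $E$ has modulus at most $AY\|E\|_\infty\leq\frac12$.
\end{proof}

Theorems \ref{thmA} and \ref{thmB} are both contained in the following list of
equivalences.

\begin{thm}\label{main}
For $n\geq2$ and nonconstant inner functions $q_1,\cdots,q_n$, the following
conditions are equivalent.
\begin{itemize}
\item[(1)] $\J_q=\I_q$;
\item[(2)] $\I_q$ is norm closed;
\item[(3)] $\J_q$ is the norm closure of a countably generated ideal of
$H^\infty(\D^n)$;
\item[(4)] at most one of $q_1,\cdots,q_n$ is not a Carleson--Newman Blaschke
product.
\end{itemize}
\end{thm}

\begin{proof}
(4)$\Rightarrow$(1): This is Proposition \ref{suff}, after a permutation of the
variables.

(1)$\Rightarrow$(2) and (1)$\Rightarrow$(3): These hold because $\J_q$ is norm
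closed.

For the two remaining implications, assume that (4) fails, say that neither
$q_1$ nor $q_2$ is Carleson--Newman. By Lemma \ref{small}, we can choose
$a_N,b_N\in\D$ so that \eqref{coeff} holds with $(a,b)=(a_N,b_N)$ for every
$N$, and so that $a_N$ converges to some $\zeta\in\T$. Once a number
$\tau_N\in\T$ has been specified, we write
$\Lambda_N=\Lambda_{a_N,b_N,N,\tau_N}$, and Lemma \ref{lower} provides $g_N$
with
\begin{equation}\label{gN}
g_N\in\I_q,\qquad\|g_N\|_\infty\leq A+1,\qquad|\Lambda_N(g_N)|\geq\tfrac12.
\end{equation}

(2)$\Rightarrow$(4): Take $\tau_N=1$. If $\I_q$ is closed, the open mapping
theorem gives representations $g_N=\sum_jq_jh_{j,N}$ with
$\sup_{j,N}\|h_{j,N}\|_\infty<\infty$. Since $\ell_N\to\infty$, Lemma
\ref{upper}(1) shows that $\Lambda_N(g_N)\to0$. This contradicts \eqref{gN}.

(3)$\Rightarrow$(4): Suppose that $f_1,f_2,\cdots\in\J_q$ generate an ideal
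which is norm dense in $\J_q$, with $\|f_i\|_\infty\leq1$. For each $N$, apply
Lemma \ref{upper}(2) with the parameters $a_N,b_N,N$. The integral of
$\sum_i2^{-i}\omega_{f_i}$ is at most $2Y$, so we can choose a point $\tau_N$
at which this function is at most $2Y$. Then
$$
|\Lambda_N(hf_i)|\leq\frac{2^{i+1}Y}{\ell_N}\|h\|_\infty,
\qquad h\in H^\infty(\D^n),\quad i\geq1.
$$
The functionals $\Lambda_N$ are uniformly bounded by \eqref{norm}, so density
gives
\begin{equation}\label{null}
\lim_{N\to\infty}\Lambda_N(f)=0\qquad\text{for every }f\in\J_q.
\end{equation}

We show that \eqref{null} is incompatible with \eqref{gN}. The argument
combines Baire's theorem with a peak function, as in proofs of the
Mooney--Havin theorem; see \cite[Chapter V]{Garnett}. Let $\mathcal B$ be the
closed unit ball of $\J_q$, with the topology of locally uniform convergence.
By Montel's theorem and Lemma \ref{basic}(3), it is a compact metrizable space.
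Each $\Lambda_N$ is continuous on $\mathcal B$, since it is weakly continuous
on $H^2(\D^n)$. Put $\eta=1/(16(A+1))$. By \eqref{null}, the closed sets
$$
\mathcal B_k=\{f\in\mathcal B:|\Lambda_N(f)|\leq\eta\text{ for all }N\geq k\}
$$
cover $\mathcal B$. Hence some $\mathcal B_k$ contains a neighborhood in
$\mathcal B$ of some point $f_0$.

For $0<s<1$, set
$$
\psi_s(z_1)=\frac{(1-\bar\zeta z_1)^s}s,\qquad
\chi_s=\frac1{1+\psi_s},\qquad c_s=\cos\frac{\pi s}4>\frac12.
$$
Since $|\arg\psi_s|\leq\pi s/2$, we have $|1+\psi_s|\geq c_s(1+|\psi_s|)$, that
is,
$$
c_s\big(|1-\chi_s|+|\chi_s|\big)\leq1.
$$
The function $\chi_s$ is continuous on $\overline\D$ and $\chi_s(\zeta)=1$,
while $\chi_s\to0$ locally uniformly on $\D$ as $s\to0$. Consequently, for
$g\in\mathcal B$, the functions
$$
c_s\big((1-\chi_s)f_0+\chi_sg\big)
$$
belong to $\mathcal B$ and tend to $f_0$ as $s\to0$, uniformly with respect to
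$g$. Fix $s$ so small that all of them lie in $\mathcal B_k$. Subtracting the
function corresponding to $g=0$, we get
$|\Lambda_N(\chi_sg)|\leq2\eta/c_s\leq4\eta$ for all $g\in\mathcal B$ and
$N\geq k$. In particular,
\begin{equation}\label{quarter}
|\Lambda_N(\chi_sg_N)|\leq4\eta(A+1)=\tfrac14,\qquad N\geq k.
\end{equation}
On the other hand, \eqref{norm} gives
$$
|\Lambda_N((1-\chi_s)g_N)|
\leq A(A+1)Y\int_\T|1-\chi_s|\circ\varphi_{a_N}\,dm .
$$
The last integral is the Poisson integral at $a_N$ of the continuous function
$|1-\chi_s|$. It tends to $|1-\chi_s(\zeta)|=0$. Together with \eqref{quarter},
this contradicts \eqref{gN}.
\end{proof}

The same functionals measure how far the theorem of Nakazi and Seto is from
being uniform.

\begin{exam}
Let $q=(z^k,z^l)$ and $N=\min\{k,l\}\geq1$. Let $C(k,l)$ be the least constant
such that each $f\in\J_q$ can be written as $z_1^kh_1+z_2^lh_2$ with
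$\|h_j\|_\infty\leq C(k,l)\|f\|_\infty$. Condition \eqref{coeff} holds with
$a=b=0$, so Lemmas \ref{upper}(1) and \ref{lower} give
$C(k,l)\geq\ell_N/(4(A+1))$. Conversely, Lemma \ref{step} applies to $z^N$ with
$D=B^N$, whose norm on $H^\infty(\D)$ is $O(\log(N+1))$ by the estimate for the
Dirichlet kernel. Thus $C(k,l)$ is comparable to $\log(1+\min\{k,l\})$.
\end{exam}

In this example, de la Vall\'ee Poussin means decompose a product of two
elements of $\J_q$ with an absolute constant. We do not know whether this
phenomenon is general.

\begin{Problem}
For arbitrary inner functions $q_1,q_2$, does $f\in\J_q$ imply $f^2\in\I_q$?
\end{Problem}

\section{An example of a bounded function with no bounded decomposition}

The proof of Theorem \ref{main} does not display an element of
$\J_q\setminus\I_q$. Here we write one down for
$$
q_1(z)=q_2(z)=\exp\Big(-\frac{1+z}{1-z}\Big).
$$
Use the coordinates $x_j=i(1+z_j)/(1-z_j)$ in the upper half-plane, so that
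$q_j(z_j)=e^{ix_j}$. The sine integral
$$
\Si(t)=\int_0^1\frac{\sin st}s\,ds
$$
is an odd entire function. It is bounded on $\R$, positive on $(0,\infty)$, and
tends to $\pi/2$ at $+\infty$.

\begin{prop}
The function $f=e^{i(x_1+x_2)}\Si(x_1-x_2)$ belongs to $\J_q$, but not to
$\I_q$.
\end{prop}

\begin{proof}
For $0<\varepsilon<1$, the function
$$
f_\varepsilon
=e^{ix_1}\int_\varepsilon^1e^{isx_1+i(1-s)x_2}\frac{ds}{2is}
-e^{ix_2}\int_\varepsilon^1e^{i(1-s)x_1+isx_2}\frac{ds}{2is}
$$
belongs to $\I_q$. It equals
$e^{i(x_1+x_2)}\big(\Si(x_1-x_2)-\Si(\varepsilon(x_1-x_2))\big)$. Looking at
boundary values, we see that
$\|f_\varepsilon\|_\infty\leq2\sup_\R|\Si|$. Since $f_\varepsilon\to f$
pointwise, Lemma \ref{basic}(3) gives $f\in\J_q$.

Suppose that $f=e^{ix_1}h_1+e^{ix_2}h_2$ with $h_1,h_2$ bounded and
holomorphic. Almost everywhere on $\R^2$,
$$
\Si(x_1-x_2)=U_1+U_2,\qquad U_1=e^{-ix_2}h_1,\quad U_2=e^{-ix_1}h_2.
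$$
Let $H^1(\R)$ be the Hardy space of the upper half-plane. For $k\in H^1(\R)$
and $l\in L^1(\R)$,
\begin{equation}\label{ann}
\iint U_1\,k(x_1)l(x_2)\,dx_1dx_2=\iint U_2\,l(x_1)k(x_2)\,dx_1dx_2=0.
\end{equation}
These conditions are preserved by translations and by weak-$*$ limits. Take a
weak-$*$ cluster point, as $R\to\infty$, of the pair of averages
$$
\frac1{2R}\int_{-R}^RU_j(x_1+r,x_2+r)\,dr,\qquad j=1,2.
$$
Its components are invariant under diagonal translations, so they have the form
$\alpha(x_1-x_2)$ and $\beta(x_1-x_2)$, where $\alpha,\beta\in L^\infty(\R)$
and $\alpha+\beta=\Si$. Letting $l$ run through an approximate identity in
\eqref{ann}, we get
$$
\int_\R\alpha(t)k(t)\,dt=\int_\R\beta(t)k(-t)\,dt=0,\qquad k\in H^1(\R).
$$
For $T>1$, take $k_T(t)=(t+i)^{-1}-(t+iT)^{-1}$. Then
$k_T(-t)=-\overline{k_T(t)}$ and $\|\operatorname{Im}k_T\|_1\leq2\pi$. Hence
$$
\Big|\int_\R\Si(t)k_T(t)\,dt\Big|
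=\Big|\int_\R\beta\,(k_T-\overline{k_T})\,dt\Big|\leq4\pi\|\beta\|_\infty .
$$
However, $\Si$ is odd and $\operatorname{Im}k_T$ is even, so
$$
\int_\R\Si(t)k_T(t)\,dt
=2\int_0^\infty\Si(t)\Big(\frac t{t^2+1}-\frac t{t^2+T^2}\Big)dt.
$$
By monotone convergence this tends to infinity with $T$, a contradiction.
\end{proof}

\section{Sarason's interpolation problem with a parameter}

This section contains the proof of Theorem \ref{thmC}. Here $q$ is a single
nonconstant inner function, and
$$
\pi:H^\infty(\D)\to H^\infty(\D)/qH^\infty(\D)
$$
is the quotient map. As in the proof of Lemma \ref{step}, bounded holomorphic
maps from $\D$ to $H^\infty(\D)$ are the same as functions in
$H^\infty(\D^2)$.

\begin{lem}\label{quot}
If $f\in\J_{(q,q)}$, then
$\|\pi(f(\cdot,w))\|\leq|q(w)|\,\|f\|_\infty$ for all $w\in\D$.
\end{lem}

\begin{proof}
By the usual duality \cite[Section IV.1]{Garnett}, for $h\in H^\infty(\D)$,
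$$
\|\pi(h)\|=\sup_u\Big|\int_\T h\bar qu\,dm\Big|,
$$
where $u$ runs over the analytic polynomials with $u(0)=0$ and $\|u\|_1\leq1$.
Fix such a $u$, and write $f=q(z_1)u_1+q(z_2)u_2$ with $u_j\in H^2(\D^2)$. Then
$$
F_u(w):=\int_\T f(\cdot,w)\bar qu\,dm=q(w)\int_\T u_2(\cdot,w)\bar qu\,dm.
$$
The first expression shows that $\|F_u\|_\infty\leq\|f\|_\infty$, and the
second that $F_u\in qH^2(\D)$. Therefore $\|F_u/q\|_\infty\leq\|f\|_\infty$.
Now take the supremum over $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $q$ is Carleson--Newman, take $D$ from Lemma \ref{divop}. The formula
$\pi(h)\mapsto h-qDh$ defines a bounded linear right inverse of $\pi$.
Composing with it lifts every bounded holomorphic map.

Conversely, assume the lifting property, and let $f\in\J_{(q,q)}$. By Lemma
\ref{quot}, the map
$$
F(w)=\frac{\pi(f(\cdot,w))}{q(w)}
$$
is bounded and holomorphic off the zeros of $q$, so it extends holomorphically
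to $\D$. Choose $h_2\in H^\infty(\D^2)$ with $\pi(h_2(\cdot,w))=F(w)$. Then
$$
w\mapsto f(\cdot,w)-q(w)h_2(\cdot,w)
$$
is a bounded holomorphic map into $qH^\infty(\D)$. Division by $q$ is a linear
isometry from this space onto $H^\infty(\D)$. Hence
$f-q(z_2)h_2=q(z_1)h_1$ for some $h_1\in H^\infty(\D^2)$. Thus
$\J_{(q,q)}=\I_{(q,q)}$, and $q$ is Carleson--Newman by Theorem \ref{thmA}.
\end{proof}

\section{Appendix}

We prove Lemma \ref{small} from two classical results.
\begin{itemize}
\item[(a)] A nonconstant singular inner function has nontangential limit $0$ at
some point of $\T$ \cite[Section II.6]{Garnett}.
\item[(b)] Suppose that a sequence $\{\lambda_k\}\subseteq\D$, possibly with
repetitions, satisfies
$$
\sup_{a\in\D}\sum_k\big(1-|\varphi_a^{-1}(\lambda_k)|^2\big)<\infty,
$$
or equivalently that $\sum_k(1-|\lambda_k|^2)\delta_{\lambda_k}$ is a Carleson
measure. Then it is a finite union of interpolating sequences \cite{MS,DS}.
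\end{itemize}

\begin{proof}[Proof of Lemma \ref{small}]
Put
$$
c=\inf_{a\in\D}\ \max_{|z|\leq1/2}|\theta(\varphi_a(z))|,
$$
and suppose that $c>0$. For $\zeta\in\T$, the disks
$\varphi_{r\zeta}(\{|z|\leq1/2\})$ approach $\zeta$ within a fixed Stolz angle
as $r\to1$. By (a), $\theta$ has no singular factor, so it is a Blaschke
product. Let $\{\lambda_k\}$ be its zeros.

Given $a\in\D$, put $w_k=\varphi_a^{-1}(\lambda_k)$, and choose $z$ with
$|z|\leq1/2$ and $|\theta(\varphi_a(z))|\geq c$. Write
$\rho_k=|w_k-z|/|1-\bar zw_k|$. M\"obius invariance gives
$\prod_k\rho_k=|\theta(\varphi_a(z))|$, and
$$
1-\rho_k^2=\frac{(1-|w_k|^2)(1-|z|^2)}{|1-\bar zw_k|^2}\geq\frac{1-|w_k|^2}3.
$$
Therefore
$$
\sum_k(1-|w_k|^2)\leq3\sum_k\log\frac1{\rho_k^2}\leq6\log\frac1c.
$$
By (b), $\theta$ is Carleson--Newman, contrary to the hypothesis.

Hence $c=0$, and there are $a_k\in\D$ with $\theta\circ\varphi_{a_k}\to0$
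uniformly on $\{|z|\leq1/2\}$. By Vitali's theorem the convergence is locally
uniform on $\D$. Passing to a subsequence, we may assume that $\{a_k\}$
converges in $\overline\D$. The limit lies on $\T$, since $\theta$ is not
identically zero.
\end{proof}

\end{document}
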